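# Strong instability of traveling waves of nonlocal Boussinesq-type equations: new speed ranges and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-time blow-up near the ground-state traveling waves of $u_{tt}-Lu_{xx}=-B(|u|^{p-1}u)_{xx}$, for general Fourier multipliers $L$ and $B$, in a range of speeds that is optimal for the class. This completes the classification of Erbay, Erbay and Erkip for $L=I$. For the generalized Boussinesq equation it enlarges the Liu–Ohta–Todorova range $c^2<\frac{p-1}{2(p+1)}$ to $c^2\le\frac{p^2-1}{p^2+2p+5}$, for every $p>1$. For $p$ near $1$ we reach the exact threshold $c^2\le\frac{p-1}4$. We also obtain the exact threshold for the double dispersion equation in a range of parameters.

## 1. Setting and results

Let $p>1$ and $f(u)=|u|^{p-1}u$. We study real solutions $U=(u,w)$ on the line of
$$u_t=w_x,\qquad w_t=(Lu-Bf(u))_x.\tag{1}$$
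The multipliers $L,B$ have even symbols $l(\xi)\asymp\langle\xi\rangle^{\rho}$ and $b(\xi)\asymp\langle\xi\rangle^{-r}$. As in the stability theory of [1], we assume
$$\rho,r\ge0,\qquad r+\rho/2\ge1,\qquad s:=(r+\rho)/2>1/2 .$$
The energy space is $X=H^s\times H^{r/2}$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, and put
$$\|u\|_B^2=\langle B^{-1}u,u\rangle,\qquad A(u)=\langle B^{-1}Lu,u\rangle,\qquad Q(u)=\int|u|^{p+1}.$$
The energy and momentum are
$$E=\tfrac12\|w\|_B^2+\tfrac12A(u)-\tfrac1{p+1}Q(u),\qquad P=-\langle B^{-1}u,w\rangle .$$

For $c^2<\inf l$, a *ground state* is a nonzero solution $\phi\in H^s$ of $(L-c^2)B^{-1}\phi=f(\phi)$ that minimizes $(A(u)-c^2\|u\|_B^2)/Q(u)^{2/(p+1)}$. The waves constructed in [1, §3.1] are of this kind. The traveling wave is $\Phi(x-ct)$, where $\Phi=(\phi,-c\phi)$, and its action is
$$d(c)=(E-cP)(\Phi)=\tfrac{p-1}{2(p+1)}Q(\phi).$$
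The wave is *strongly unstable* if every neighborhood of $\Phi$ in $X$ contains data whose solution blows up in finite time.

The main example is the double dispersion equation
$$u_{tt}-u_{xx}+u_{xxxx}-\mu u_{xxtt}+f(u)_{xx}=0,\qquad\mu\ge0.\tag{2}$$
Here $B^{-1}=1-\mu\partial_x^2$ and $B^{-1}L=1-\partial_x^2$. The ground states are the usual sech profiles, with $c^2<\min(1,1/\mu)$. The case $\mu=0$ is the generalized Boussinesq equation.

### Previous results

**The class (1).** Erbay, Erbay and Erkip [1, Theorem 4.4] proved that the set of ground states of speed $c$ is orbitally stable if $d$ is differentiable and strictly convex near $c$. They assume smooth symbols with the standard derivative bounds, and $c^2<\inf l(\xi)\langle\xi\rangle^{-\rho}$. For general $L$ they proved strong instability only at $c=0$. For $L=I$, their Theorem 5.1 gives stability for $\frac{p-1}{p+3}<c^2<1$ and, under a regularity restriction on $p$, strong instability for $c^2<\frac{p-1}{p+3}$. The critical speed was left open.

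**The Boussinesq equation.** The waves are stable for $\frac{p-1}4<c^2<1$ (Bona–Sachs [3]). They are orbitally unstable for $c^2<\frac{p-1}4$ (Liu [4]) and for $c^2=\frac{p-1}4$ (Li–Ohta–Wu–Xue [7]). Strong instability was proved for small speeds by Liu [5], and for
$$c^2<\frac{p-1}{2(p+1)}$$
by Liu, Ohta and Todorova [6]. To my knowledge this is the best previous range. It is the one recorded in [7] and in the 2026 paper [8].

**Equation (2) with $0<\mu<1$.** Strong instability was proved in [2] for
$$c^2<\frac{p-1}{p+1+\sqrt{(p+1)^2-\mu(p+3)(p-1)}}.$$
This bound is smaller than $\frac{p-1}{p+3}$. That paper asks whether a sharp threshold can be obtained.

### New results

**Theorem 1.** *Let $\phi$ be a ground state of speed $c$ with*
$$4c^2\|\phi\|_B^2\le(p-1)Q(\phi).\tag{3}$$
*Then, for every $\lambda>1$, the solution of (1) with data $\lambda\Phi$ blows up in finite time.*

**Corollary 2.** *Let $p>1$.*

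*(a) For all $L$ and $B$, every ground state with $c^2\le\frac{p-1}{p+3}\inf l$ is strongly unstable.*

*(b) For $L=I$, the wave at the critical speed $c^2=\frac{p-1}{p+3}$ is strongly unstable. This completes [1, Theorem 5.1], whose stability part shows that the constant in (a) is optimal.*

*(c) For (2), with any $\mu\ge0$, the wave is strongly unstable if*
$$\frac{p+3}{p-1}\,\frac{c^2}{1-c^2}+\frac{\mu c^2}{1-\mu c^2}\le\frac{p+1}2 .$$
*For $\mu=0$ this reads $c^2\le\frac{p^2-1}{p^2+2p+5}$.*

For the Boussinesq equation, the upper bounds on $c^2$ compare as follows.

| | $p=2$ | $p=3$ | $p=5$ | $p\to\infty$ |
|---|---|---|---|---|
| blow-up, [6] | $1/6$ | $1/4$ | $1/3$ | $1/2$ |
| blow-up, Corollary 2 | $3/13$ | $2/5$ | $3/5$ | $1$ |
| orbital instability | $1/4$ | $1/2$ | $1$ | $1$ |

The next theorem closes the remaining gap in a range of parameters.

**Theorem 3.** *There is an absolute constant $\kappa_0>0$ with the following property. Consider (2) with*
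$$1<p\le5,\qquad0\le\mu\le1,\qquad(p-1)(1-\mu)\le\kappa_0 .$$
*Then $d''$ has exactly one zero $c_*$ in $(0,1)$. The wave is strongly unstable for $|c|\le c_*$ and orbitally stable for $c_*<|c|<1$.*

*In particular, for $1<p\le1+\kappa_0$, a solitary wave of the generalized Boussinesq equation is strongly unstable if and only if $c^2\le\frac{p-1}4$.*

The stability assertion comes from [1, 3], and the blow-up assertion is the new part. I do not compute $\kappa_0$. For larger $p$, blow-up near the unstable Boussinesq waves outside the range of Corollary 2(c) is not settled here.

**Method.** We use Levine's concavity method [9] and, as in [1, 2, 5, 6], a variational barrier. Proposition 5 shows that the virial functional need only be positive on time average. Concavity with a regularized antiderivative also appears in [8], for even Boussinesq solutions.

For Theorem 3 we integrate the virial functional over complete passages near the wave. This is inspired by the one-pass theorem of Nakanishi and Schlag [10]. The modulated correction functional is related to those in [7, 11].

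## 2. A time-averaged blow-up criterion

**Lemma 4.** *For $U_0\in X$, (1) has a unique maximal solution $U\in C([0,T^*),X)$. It conserves $E$ and $P$, and $\frac d{dt}Q(u)=(p+1)\langle f(u),w_x\rangle$. If $T^*<\infty$, then $\|U(t)\|_X\to\infty$ as $t\to T^*$.*

*Proof.* We use Kato's method [12]. Let $\sigma=\max(0,1-r/2)$, so that $\sigma\le\min(1,s)$. On bounded subsets of $H^s\subset L^\infty$, the map $f$ is bounded into $H^\sigma$ and is Lipschitz for the $L^2$ distance. Also $B\partial_x$ maps $H^\sigma$ to $H^{r/2}$.

The linear group preserves $A(u)+\|w\|_B^2$ and $P$. In Duhamel's formula for $u$, the multiplier acting on $f(u)$ is $\xi b\,l^{-1/2}\sin((t-t')\xi\sqrt l)$, which is bounded. Hence the Duhamel map is a contraction on a ball of $L^\infty_tH^s$ with the $L_t^\infty L^2$ metric, for a time depending only on $\|U_0\|_X$. The forcing lies in $L^\infty_tX$, so $U\in C_tX$.

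With pairings in $H^\sigma\times H^{-\sigma}$, Duhamel's formula gives
$$\tfrac12\tfrac d{dt}\big(A(u)+\|w\|_B^2\big)=\langle f(u),w_x\rangle,\qquad \tfrac d{dt}P=-\langle f(u),u_x\rangle .$$
We have $u\in C_tH^s\cap C^1_tH^{-\sigma}$, and $f$ is continuous from $H^s$ to $H^\sigma$ with its weak topology. Difference quotients therefore give the formula for $\frac d{dt}Q$. The same argument applied to translations gives $\langle f(u),u_x\rangle=0$. ∎

Define the virial functional $K(U)=\|w\|_B^2-A(u)+Q(u)$, and let $Z=\|w\|_B^2+A(u)$. Then
$$K=2\|w\|_B^2+\tfrac{p-1}2Z-(p+1)E=2\|w\|_B^2+\tfrac{p-1}{p+1}Q(u)-2E.\tag{4}$$

**Proposition 5.** *If $T^*=\infty$, then $\displaystyle\liminf_{T\to\infty}\frac1T\int_0^TK(U(t))\,dt\le0$.*

*Proof.* Constants may depend on the solution. Energy conservation gives $Q(u)\le C(1+Z)$. For $\delta>0$, choose $v_0\in H^{s+1}$ with $\|u_0-\partial_xv_0\|_{H^s}\le\delta$. Put
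$$v_1(t)=\int_0^tw\,dt',\qquad v=v_0+v_1,\qquad H=1+\tfrac12\|v\|_B^2 .$$
Then $\partial_xv_1=u-u_0$, so $v\in C_tH^{s+1}\cap C^1_tH^{r/2}$. Since $B^{-1}w_t\in C_tH^{-s-1}$, we may differentiate twice:
$$H'=\langle v,B^{-1}w\rangle,\qquad H''=K+\langle B^{-1}Lu-f(u),\,u_0-\partial_xv_0\rangle .$$
Thus, with $C$ independent of $\delta$,
$$|H''-K|\le C\delta(1+Z).\tag{5}$$

*Step 1: $Z$ is bounded on average.* Let $a=(p-1)/4$ and fix a small $\delta$. By (4), (5) and $H'^2\le2H\|w\|_B^2$,
$$H''\ge2\|w\|_B^2+aZ-C_1\ge(1+a/2)H'^2/H-C_1,\qquad C_1>0 .$$
The function $y=H'/\sqrt H$ satisfies $\sqrt H\,y'=H''-y^2/2$. Suppose $y(t_0)\ge2\sqrt{C_1/a}$ for some $t_0$. Then $y$ increases from $t_0$ on, and $H''\ge(1+a/4)H'^2/H$ there. So $H^{-a/4}$ is positive, concave and strictly decreasing on $[t_0,\infty)$, which is impossible.

Hence $y$ is bounded above. It follows that $\sqrt H\le C(1+t)$ and $H'\le C(1+t)$. Integrating $H''\ge aZ-C_1$ gives
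$$\int_0^TZ\,dt\le C(1+T).\tag{6}$$
This bound no longer involves $\delta$. It also provides times $t_n\to\infty$ at which $Z(t_n)$ is bounded.

*Step 2: $\|v_1(t_n)\|_B=o(t_n)$.* Integrating Duhamel's formula for $w$ in time gives
$$|\hat v_1(t)|\le t\big(|\hat w_0|+\sqrt l\,|\hat u_0|\big)+b\,l^{-1/2}\int_0^t|\widehat{f(u)}|\,dt' .$$
By Hausdorff–Young, $\|\widehat{f(u)}\|_{L^{p+1}}\le CQ(u)^{p/(p+1)}\le C(1+Z)$. Since $p+1>2$, Hölder's inequality and (6) bound the norm of the part of $v_1$ with frequencies $|\xi|\le R$ by $\epsilon(R)(1+t)$, where $\epsilon(R)\to0$ as $R\to0$. The remaining part has norm at most $R^{-1}\|u(t)-u_0\|_B$. Take $t=t_n$, let $n\to\infty$, and then let $R\to0$.

*Step 3.* Suppose the lower limit in the statement is positive. For $\delta$ small enough, (5) and (6) give $\liminf H'(T)/T>0$. Hence $\liminf H(T)/T^2>0$, contradicting Step 2. ∎

## 3. Proofs of Theorem 1 and Corollary 2

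Put $\theta=\frac2{p+1}$, so that $(p-1)\theta=2(1-\theta)$. Write $Q_c=Q(\phi)$ and $q=Q(u)/Q_c$. We need three inequalities.

First, the ground-state property and the identity $A(\phi)-c^2\|\phi\|_B^2=Q_c$ give
$$A(u)-c^2\|u\|_B^2\ge Q_c\,q^\theta.\tag{7}$$

Second, if $cP\ge0$, then
$$\|w\|_B^2-cP\ge-\sqrt{cP}\,\|w+cu\|_B.\tag{8}$$
This is trivial if $\|w\|_B^2\ge cP$. Otherwise, apply Cauchy–Schwarz to $\|w\|_B^2-cP=\langle B^{-1}w,w+cu\rangle$.

Third, let $h(q)=1-\theta+\theta q-q^\theta$. Then $h(1)=h'(1)=0$, and $h''(q)\le\theta(1-\theta)/q$ for $q\ge1$. Taylor's formula gives, for $q\ge1$,
$$(p-1)h(q)\le(1-\theta)^2(q-1)^2\omega(q),\qquad\omega(q)=\int_0^1\frac{2(1-t)\,dt}{1+t(q-1)}.\tag{9}$$
The function $\omega$ is independent of $p$, is strictly decreasing, and has $\omega(1)=1$.

**Proof of Theorem 1.** Write the solution as $\lambda U(t)$, with $U(0)=\Phi$, and let $\Lambda=\lambda^{p-1}>1$. The quantity $P=P(U(t))=c\|\phi\|_B^2$ is constant, and (3) says that $0\le4cP\le(p-1)Q_c$. Conservation of $E-cP$ reads
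$$\|w+cu\|_B^2+A(u)-c^2\|u\|_B^2-\theta\Lambda Q(u)=(1-\theta\Lambda)Q_c .$$
By (7),
$$\|w+cu\|_B^2\le Q_c\big[h(q)+\theta(\Lambda-1)(q-1)\big].$$
The right side is negative for $q$ slightly below $1$. Since $q(0)=1$, continuity forces $q(t)\ge1$ throughout.

Put $z=(1-\theta)(q-1)\ge0$. By (9),
$$4cP\,\|w+cu\|_B^2\le Q_c^2\big[z^2+2(\Lambda-1)z\big].$$
The last expression in (4) gives
$$\lambda^{-2}K(\lambda U)=2(\|w\|_B^2-cP)+Q_c(\Lambda z+\Lambda-1).$$
With (8), we obtain
$$\frac{K(\lambda U)}{\lambda^2Q_c}\ge(\Lambda-1)z+\Big[z+\Lambda-1-\sqrt{z^2+2(\Lambda-1)z}\Big].$$
The right side is continuous and positive on $[0,\infty)$ and tends to infinity. It therefore has a positive minimum, and Proposition 5 gives $T^*<\infty$. ∎

**Proof of Corollary 2.** We have
$$Q(\phi)=A(\phi)-c^2\|\phi\|_B^2\ge(\inf l-c^2)\|\phi\|_B^2.\tag{10}$$
This gives (a) and (b). For (2), the Pohozaev identities are
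$$(1-c^2)\|\phi\|^2=\tfrac{p+3}{2(p+1)}Q(\phi),\qquad(1-\mu c^2)\|\phi'\|^2=\tfrac{p-1}{2(p+1)}Q(\phi).$$
Since $\|\phi\|_B^2=\|\phi\|^2+\mu\|\phi'\|^2$, condition (3) is exactly the condition in (c). ∎

## 4. A variational stability estimate, uniform as $p\to1$

From now on $\varepsilon=p-1\in(0,4]$. **All constants $C$, and all constants implicit in $O$, $\lesssim$ and $\asymp$, are absolute.** Let
$$\varphi(x)=\operatorname{sech}^{2/\varepsilon}(\sqrt\varepsilon\,x/2),\qquad J(u)=\|u'\|^2+\varepsilon^{-1}\|u\|^2 .$$
Then $\varphi-\varepsilon\varphi''=\frac{p+1}2\varphi^p$, so $J(\varphi)=(\varepsilon^{-1}+\frac12)Q(\varphi)$.

For $x\ge0$, the function $-\varphi'/\varphi=\varepsilon^{-1/2}\tanh(\sqrt\varepsilon x/2)$ lies between $\frac12\tanh x$ and $x/2$. Each of its derivatives is bounded uniformly in $\varepsilon$. Hence $e^{-x^2/4}\le\varphi\le\operatorname{sech}^{1/2}x$, and $\varphi$ is uniformly bounded in the Schwartz class.

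**Lemma 6.** *Let $u\in H^1$ and $Q(u)=Q(\varphi)$. Then $\delta^2:=J(u)-J(\varphi)\ge0$. If $\delta\ge 0$ is below an absolute constant, then $\|u\|_{H^1}\lesssim1$, and $\|u\mp\varphi(\cdot-y)\|\lesssim\delta$ for some sign and some $y$.*

*Proof.* We complete a square, as in Sz.-Nagy's inequality [13]. After a translation and a change of sign, $u(0)=\|u\|_\infty=:m$. Put
$$z=u/m,\qquad g(t)=t\sqrt{(1-|t|^\varepsilon)/\varepsilon},\qquad e=z'+\operatorname{sgn}(x)g(z),\qquad\Gamma=2\int_0^1g .$$
Since $\int\operatorname{sgn}(x)g(z)z'=-\Gamma$, we have
$$\|e\|^2=J(z)-\varepsilon^{-1}Q(z)-2\Gamma,\qquad\|z'\|^2=\langle z',e\rangle+\Gamma .$$
For $u=\varphi$ we have $e=0$, so $2\Gamma=Q(\varphi)/2$. Therefore
$$J(u)-J(\varphi)=m^2\|e\|^2+Q(\varphi)\Big[\frac{m^{-\varepsilon}-1}\varepsilon+\frac{m^2-1}2\Big].$$
The bracket is at least $(m-1)^2/2$, because $(m^{-\varepsilon}-1)/\varepsilon\ge-\log m\ge1-m$. This proves the first claim. For small $\delta$ it also gives
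$$|m-1|+\|e\|\lesssim\delta,\qquad\|z'\|\lesssim1,\qquad Q(z)=Q(\varphi)+O(\delta).\tag{11}$$

With $\Theta=(1-|t|^\varepsilon)/\varepsilon$, we have $g'=\sqrt\Theta\,\big(1-|t|^\varepsilon/(2\Theta)\big)$. Since $\Theta\le\log(1/|t|)$, we get $g'\le2$ on $[\frac14,1)$. For $|t|\le\frac12$ we have $\Theta\ge\frac{15}{64}$ and $\Theta\ge|t|^\varepsilon\log2$, so $g'\ge\frac18$ there.

Let $\tilde\varphi(x)=\varphi(\max(x,0))$, which solves $\tilde\varphi'=-g(\tilde\varphi)$ on $\mathbb R$. Let $x_1>0$ be the first point where $z=\frac14$. The bound on $Q(z)$ gives $x_1\lesssim1$. Choose $a_+=O(1)$ with $\tilde\varphi(x_1-a_+)=\frac14$. On $x>0$, the difference $\Delta=z-\tilde\varphi(\cdot-a_+)$ satisfies
$$\Delta'=-\big(g(z)-g(z-\Delta)\big)+e,\qquad\Delta(x_1)=0 .$$

On $[0,x_1]$ both arguments of $g$ lie in $[\frac14,1]$, so $|\Delta|'\ge-2|\Delta|-|e|$. Gronwall's inequality, run backward from $x_1$, gives $|\Delta|\lesssim\delta$ there.

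To the right of $x_1$, as long as $|\Delta|\le\frac14$, we have $(\Delta^2)'\le-\frac18\Delta^2+8e^2$. For small $\delta$, the bound $|\Delta|\le\frac14$ therefore persists, and $\int_{x_1}^\infty\Delta^2\lesssim\delta^2$.

Apply the same argument to $z(-x)$, obtaining a shift $a_-$. Since $z(0)=1$, we have proved
$$\|z(\pm\,\cdot)-\tilde\varphi(\cdot-a_\pm)\|_{L^2(0,\infty)}\lesssim\delta,\qquad\tilde\varphi(-a_\pm)=1-O(\delta).\tag{12}$$
By monotonicity, $\tilde\varphi=1-O(\delta)$ between $0$ and $-a_\pm$. Hence $Q(z)=Q(\varphi)+a_++a_-+O(\delta)$, and (11) gives $a_++a_-=O(\delta)$.

It follows that $\tilde\varphi(a_\pm)=1-O(\delta)$ too, so $\varphi=1-O(\delta)$ on $[-|a_\pm|,|a_\pm|]$. We may therefore replace $\tilde\varphi$ by $\varphi$ in the first estimate of (12), and then replace $a_-$ by $-a_+$. This gives $\|z-\varphi(\cdot-a_+)\|\lesssim\delta$. Together with (11), it proves the lemma. ∎

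## 5. Proof of Theorem 3

Put $\kappa=\varepsilon(1-\mu)$, and note that $\kappa\le\varepsilon$. We will choose a small absolute constant $\tau_0$, and then choose $\kappa_0\le1$ small in terms of $\tau_0$. By the symmetry $(u,w)(x)\mapsto(u,-w)(-x)$, it suffices to treat $c\ge0$.

### 5.1. The critical speed and a rescaling

The explicit profiles give $d(c)=d(0)(1-c^2)^n(1-\mu c^2)^{1/2}$, where $n=\frac{p+3}{2(p-1)}\ge1$. With $R=\frac{c^2}{1-c^2}$ and $S=\frac{\mu c^2}{1-\mu c^2}$,
$$(1-c^2)\frac{d''}d=4n(n-1)R+4nS-\frac{\mu(1-c^2)}{(1-\mu c^2)^2}-2n .$$
For $\mu\le1$, the derivative of the last fraction with respect to $c^2$ is at most that of $S$. So the right side is strictly increasing unless $(p,\mu)=(5,0)$, a case excluded by $\kappa\le1$.

Thus $d''$ has at most one zero in $(0,1)$ and is positive beyond it. We locate this zero $c_*$ below. Stability for $c>c_*$ then follows from [1, Theorem 4.4].

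Now take $\sqrt\varepsilon\,x$, $\varepsilon t$ and $w/\sqrt\varepsilon$ as new variables, keeping the old names. Speeds, including $c_*$, are divided by $\sqrt\varepsilon$. The equation becomes
$$u_t=w_x,\qquad Mw_t=\big(\varepsilon^{-1}(u-f(u))-u_{xx}\big)_x,\qquad M=1-\mu\varepsilon\partial_x^2.\tag{13}$$
This is (1) with $B^{-1}=\varepsilon M$, $B^{-1}L=1-\varepsilon\partial_x^2$ and $\inf l=1/\varepsilon$. All functionals now refer to (13).

For a speed $\gamma$, put $\alpha=1-\varepsilon\gamma^2$ and $\beta=1-\mu\varepsilon\gamma^2$. The ground state solves $\alpha\phi-\varepsilon\beta\phi''=\phi^p$ and equals
$$\phi_\gamma(x)=\big((1+\varepsilon/2)\alpha\big)^{1/\varepsilon}\varphi\big(\sqrt{\alpha/\beta}\,x\big).$$
Write $\Phi_\gamma=(\phi_\gamma,-\gamma\phi_\gamma)$ and $\mathsf d=d/\varepsilon$. Then
$$\mathsf d(\gamma)=\frac{Q(\phi_\gamma)}{2(p+1)}=C_\varepsilon\,\alpha^{1+2/\varepsilon}\Big(1+\frac{\kappa\gamma^2}\alpha\Big)^{1/2},\qquad C_\varepsilon\asymp1 .$$
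Since $\Phi_\gamma$ is a critical point of $E-\gamma P$, we have $\mathsf d'(\gamma)=-P(\Phi_\gamma)/\varepsilon$.

As a function of $(\gamma,\varepsilon,\kappa)$, the quotient $\mathsf d/C_\varepsilon$ extends smoothly to $\varepsilon=0$. At $\kappa=0$,
$$\mathsf d''/C_\varepsilon=2(2+\varepsilon)\alpha^{2/\varepsilon-1}\big((4+\varepsilon)\gamma^2-1\big).$$
This has a simple zero at $\gamma_0=(4+\varepsilon)^{-1/2}$, where $\alpha\ge\frac12$. By compactness of $[0,4]$, for $\kappa$ small there is an interval around $\gamma_0$, of absolute radius, on which
$$\gamma\ge\tfrac14,\qquad\alpha\asymp\beta\asymp1,\qquad\mathsf d\asymp-\mathsf d'\asymp\mathsf d'''\asymp1 .$$
On this interval $\mathsf d''$ has a zero $c_*=\gamma_0+O(\kappa)$, and $\phi_\gamma$ and $\partial_\gamma\phi_\gamma$ are uniformly bounded in the Schwartz class.

Corollary 2(a) covers $c\le\gamma_0$. So fix $c\in(\gamma_0,c_*]$; in particular $\kappa>0$. All speeds below lie in the interval just described.

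### 5.2. The initial data

Write $E_c=E(\Phi_c)$ and $P_c=P(\Phi_c)$. For $\gamma=c-\tau$ with $0\le\tau\le2\tau_0$, define
$$\Pi(\tau)=\mathsf d'(\gamma)-\mathsf d'(c)=\big(P_c-P(\Phi_\gamma)\big)/\varepsilon .$$
We have $\Pi(0)=0$, $0\le\Pi'(0)\lesssim\kappa$ and $\Pi''\asymp1$. Hence $\Pi$ is increasing, and
$$\tau^2\lesssim\Pi\lesssim(\kappa+\tau)\tau,\qquad\int_0^\tau\Pi\asymp\tau\Pi(\tau).\tag{14}$$
Also
$$E_c-\gamma P_c-d(\gamma)=\varepsilon\int_0^\tau\Pi.\tag{15}$$

Take $U_0=(\phi_\gamma,-P_c\|\phi_\gamma\|_B^{-2}\phi_\gamma)$, which tends to $\Phi_c$ in $X$ as $\tau\to0$. Its momentum is $P_c$, and
$$E(U_0)-\gamma P_c=d(\gamma)+\frac{\varepsilon^2\Pi^2}{2\|\phi_\gamma\|_B^2}.$$
Thus $(E(U_0)-E_c)/\varepsilon=-\int_0^\tau\Pi+O(\Pi^2)$. By (14), this is negative when $\kappa$ and $\tau>0$ are small. So there are data arbitrarily close to $\Phi_c$ with
$$P=P_c,\qquad E<E_c,\qquad Q(u_0)>Q(\phi_c).\tag{16}$$

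We show that every solution satisfying (16) blows up. Suppose that one is global. By (7), $Q(u)=Q(\phi_c)$ would imply $E-cP\ge d(c)$, contrary to (16). Hence $Q(u(t))>Q(\phi_c)$ for all $t$.

### 5.3. Far from the wave

Use the notation of Section 3. Since $c=\gamma_0+O(\kappa)$, (10) gives
$$\frac{4cP}{(p-1)Q_c}\le\frac{4c^2}{1-\varepsilon c^2}\le1+C\kappa .$$
From $E-cP<d(c)$ and (7) we get $\|w+cu\|_B^2\le Q_ch(q)$. Now (4), (8) and (9) yield
$$K\ge(1-\theta)Q_c(q-1)\Big[1-\sqrt{(1+C\kappa)\omega(q)}\Big].$$
If $Q(u)\ge Q(\phi_{c-\tau_0})$, then $q-1\gtrsim\tau_0$. So, for $\kappa_0$ small in terms of $\tau_0$, there is a time-independent $k_0>0$ such that
$$K\ge k_0\quad\text{whenever }Q(u)\ge Q(\phi_{c-\tau_0}).\tag{17}$$

### 5.4. Near the wave

Let $I$ be a compact time interval on which $Q(u)\le Q(\phi_{c-2\tau_0})$. On $I$, define $\tau(t)\in(0,2\tau_0]$ and $\gamma=c-\tau$ by
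$$Q(u(t))=Q(\phi_{\gamma(t)}).$$
Write $\phi=\phi_{\gamma(t)}$ and $\Pi=\Pi(\tau(t))$.

**Lemma 7.** *On $I$ we have $|\dot\tau|\lesssim1$ and $\Pi\ge\Pi_0:=(E_c-E)/(2\varepsilon\tau_0)>0$. Moreover,*
$$\frac1\varepsilon\int_IK\,dt\ge\frac14\int_I\Pi\,dt-C\kappa^{2/3},\tag{18}$$
*where $C$ does not depend on the length of $I$.*

*Proof.* **Step 1: modulation.** Put $\zeta=w+\gamma u$ and
$$J_\gamma(u)=\beta\|u_x\|^2+\varepsilon^{-1}\alpha\|u\|^2,\qquad D=J_\gamma(u)-J_\gamma(\phi)=J_\gamma(u)-Q(u)/\varepsilon .$$
After scaling $\phi$ to $\varphi$, Lemma 6 gives $D\ge0$. By (15),
$$\delta^2:=\langle M\zeta,\zeta\rangle+D=\frac2\varepsilon\big(E-\gamma P-d(\gamma)\big)=2\int_0^\tau\Pi-\frac2\varepsilon(E_c-E).$$
This gives $\Pi\ge\Pi_0$ and $\delta^2\le2\tau\Pi$. With (14), we obtain
$$\tau\lesssim\Pi^{1/2},\qquad\delta\lesssim\Pi^{3/4},\qquad\delta+\Pi\lesssim\tau_0.\tag{19}$$

For $\tau_0$ small, Lemma 6 gives $\|u\|_{H^1}\lesssim1$ and $\|u(\cdot+y_0)\mp\phi\|\lesssim\delta$ for some $y_0=y_0(t)$. In particular $\|u\|_\infty+\|w\|\lesssim1$. Thus
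$$\big|\tfrac d{dt}Q(u)\big|=(p+1)|\langle f'(u)u_x,w\rangle|\lesssim1,$$
and so $|\dot\tau|\lesssim1$.

The translates of $\phi_c$ and those of $-\phi_c$ are at distance $\gtrsim1$ in $L^2$. The sign above is therefore constant on $I$. Replacing $U$ by $-U$ if necessary, we may assume that $u$ is close to a translate of $\phi$.

The function $y\mapsto\langle u(t,\cdot+y),\phi_c'\rangle$ is $O(\delta)$ at $y_0$, by parity. Its derivative is $\asymp1$ on a neighborhood of $y_0$ of absolute size. It thus has a unique zero $y(t)$ there, and $y(t)=y_0+O(\delta)$. Any two admissible values of $y_0$ are close, so $y(t)$ does not depend on that choice. By the implicit function theorem, $y$ is $C^1$.

From now on, $u,w,\zeta$ denote their translates by $y(t)$. Put $\eta=u-\phi$ and $\nu=\dot y-\gamma$. Differentiating $\langle u,\phi_c'\rangle=0$ gives $\langle\zeta+\nu u,\phi_c''\rangle=0$. Hence
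$$\|\eta\|+\|\zeta\|+|\nu|\lesssim\delta.\tag{20}$$

**Step 2: expansion of $K$.** From the definitions,
$$K=\|\zeta\|_B^2-\varepsilon D+2\gamma\big(P-\gamma\|u\|_B^2\big),\qquad P=\varepsilon\Pi+\gamma\|\phi\|_B^2 .$$
Since $\beta-\mu\alpha=1-\mu$, we also have $\alpha\langle Mu,u\rangle=\varepsilon J_\gamma(u)-\kappa\|u_x\|^2$, and likewise for $\phi$. Therefore
$$\begin{aligned}\frac K\varepsilon&=2\gamma\Pi+\frac{2\kappa\gamma^2}\alpha\big(\|u_x\|^2-\|\phi'\|^2\big)+O(\delta^2)\\&\ge\frac\Pi2+\frac{4\kappa\gamma^2}\alpha\langle\eta_x,\phi'\rangle-C\delta^2.\end{aligned}\tag{21}$$
The term linear in $\eta$ may be larger than $\Pi$. We show that, up to acceptable errors, it is a time derivative.

**Step 3: a flux identity.** In the moving frame, (13) and the equation for $\phi$ give $\partial_tM(w-cu)=\partial_xF$, where
$$F=\varepsilon^{-1}\big(\alpha\eta-f(\phi+\eta)+f(\phi)\big)-\beta\eta_{xx}+M\big[(\nu-\tau)\zeta-(\gamma+c)\nu u\big].$$
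By (20) and $\kappa\le\varepsilon$, every $\psi\in H^2$ satisfies
$$\kappa|\langle F,\psi\rangle|\lesssim\delta\|\psi\|_{H^2}.\tag{22}$$

Let $\chi_\gamma=x\phi'+\sigma\phi$, where $\sigma=O(1)$ is chosen so that $\langle\chi_\gamma,M\phi\rangle=0$. By this orthogonality, the term $M[\cdots]$ contributes $O(\delta^2+\tau\delta)$ to $\langle F,\chi_\gamma\rangle$. The rest of $F$ equals $\mathcal L\eta-\varepsilon^{-1}N$, where
$$\mathcal L=-\beta\partial_x^2+\varepsilon^{-1}(\alpha-p\phi^\varepsilon),\qquad N=f(\phi+\eta)-f(\phi)-f'(\phi)\eta .$$
We have $\mathcal L(x\phi')=-2\beta\phi''$ and $\mathcal L\phi=-\phi^p$. Expanding $Q(\phi+\eta)=Q(\phi)$ gives $\langle\eta,\phi^p\rangle=O(\delta^2)$. Hence
$$\langle\mathcal L\eta,\chi_\gamma\rangle=2\beta\langle\eta_x,\phi'\rangle+O(\delta^2).$$

We claim that $|\chi_\gamma N|\lesssim\eta^2$ pointwise. For $\varepsilon\ge1$ this is clear, since $u$ and $\chi_\gamma$ are bounded. For $\varepsilon<1$ we use
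$$\big||t|^\varepsilon-1\big|\le\varepsilon\max\big(|t|-1,\log(1/|t|)\big).$$
Integrating from $1$ to $1+\eta/\phi$ gives $|N|\lesssim\varepsilon\phi^{\varepsilon-1}\eta^2$. With $\bar x=\sqrt{\varepsilon\alpha/\beta}\,x/2$, we have $x\phi'=-2\varepsilon^{-1}\bar x\tanh(\bar x)\,\phi$. So
$$\varepsilon|\chi_\gamma|\phi^{\varepsilon-1}\lesssim(1+|\bar x|)\operatorname{sech}^2\bar x\lesssim1,$$
which proves the claim. In particular, $\kappa\varepsilon^{-1}|\langle N,\chi_\gamma\rangle|\lesssim\delta^2$.

Set $\psi_\gamma=\frac{2\gamma^2}{\alpha\beta}\chi_\gamma$. Since $\|\psi_\gamma-\psi_c\|_{H^2}\lesssim\tau$, (22) lets us replace $\psi_\gamma$ by the time-independent even function $\psi_c$. We conclude that
$$\kappa\langle F,\psi_c\rangle=\frac{4\kappa\gamma^2}\alpha\langle\eta_x,\phi'\rangle+O(\delta^2+\tau\delta).\tag{23}$$

**Step 4: the correction functional.** The primitive $\Psi(x)=\int_0^x\psi_c$ need not decay. We truncate it at a length that grows with the distance to the endpoints of $I$:
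$$\ell(t)=\kappa^{-2/3}+\operatorname{dist}(t,\partial I),\qquad Y_\ell(x)=\Psi(x)-\Psi(x/\ell).$$
Then $\ell\ge1$ and $|\dot\ell|\le1$ almost everywhere. The function $Y_\ell$ is odd and Schwartz, and
$$\|Y_\ell\|_{H^2}\lesssim\ell^{1/2},\qquad\|\partial_\ell Y_\ell\|_{H^2}+\|Y_\ell'-\psi_c\|_{H^2}\lesssim\ell^{-1/2}.$$
Define
$$V(t)=\langle w-cu,MY_\ell\rangle=\langle\zeta-(\gamma+c)\eta,MY_\ell\rangle .$$
The second equality holds because $\phi$ is even. The same cancellation holds with $\partial_\ell Y_\ell$ in place of $Y_\ell$. By (20) and (22),
$$|V|\lesssim\ell^{1/2}\delta,\qquad\kappa V'=-\kappa\langle F,\psi_c\rangle+O(\ell^{-1/2}\delta).$$
Combining this with (21) and (23) gives
$$K/\varepsilon+\kappa V'\ge\tfrac12\Pi-C\big(\delta^2+\tau\delta+\ell^{-1/2}\delta\big).$$

By (19), $\delta^2+\tau\delta\lesssim\Pi^{5/4}$. For $\tau_0$ small, these two terms therefore cost at most $\Pi/8$. By (19) and Young's inequality, the last term costs at most $\Pi/8+C\ell^{-2}$. Thus
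$$K/\varepsilon+\kappa V'\ge\tfrac14\Pi-C\ell^{-2}.$$
Finally, $\int_I\ell^{-2}dt\le2\kappa^{2/3}$, and $\kappa|V|\lesssim\kappa^{2/3}$ at both endpoints of $I$. Integrating over $I$ gives (18). ∎

### 5.5. Conclusion

Fix $T>0$. Consider those components of
$$\{t\in[0,T]:Q(u(t))<Q(\phi_{c-2\tau_0})\}$$
that contain a time with $\tau<\tau_0$. Call their closures *passages*. Passages have disjoint interiors, and outside them $K\ge k_0$ by (17).

A passage $I\ne[0,T]$ has an endpoint where $\tau=2\tau_0$. Since $|\dot\tau|\lesssim1$, it contains an interval of length $\gtrsim\tau_0$ on which $\tau\ge\tau_0$. So there are finitely many passages, and (14) gives $\int_I\Pi\,dt\gtrsim\tau_0^3$. Choose $\kappa_0$ so small that the error in (18) is at most one eighth of this lower bound. Then
$$\int_IK\,dt\ge\frac\varepsilon8\int_I\Pi\,dt\ge\frac\varepsilon8\Pi_0|I| .$$

If $[0,T]$ is itself a passage, we apply (18) directly. In either case,
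$$\int_0^TK\,dt\ge\min(k_0,\varepsilon\Pi_0/8)\,T-C .$$
This holds for every $T$, contradicting Proposition 5. Hence every solution satisfying (16) blows up in finite time, and Theorem 3 follows. ∎
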